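\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Ter}[equation]{Terminology}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rem}[equation]{Remark}
\renewcommand{\thepart}{\Roman{part}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fib}{fib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\fp}{\mathfrak{p}}
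\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Stratification for complete intersection ring spectra]{Stratification for complete intersection ring spectra with applications to tempered cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the localizing subcategories of modules over every even $\E_2$-ring whose homotopy ring is noetherian and locally a complete intersection. For commutative ring spectra of this kind, this proves the minimality conjecture of Hovey--Palmieri--Strickland, in every characteristic and at every chromatic height. The previous general result required the homotopy ring to be regular. The main step realizes a Cohen presentation of a local homotopy ring by maps of associative ring spectra. The classification extends to associative quotients of even $\E_2$-rings, and an example of length four shows that there the complete intersection hypothesis cannot be dropped. As an application, we stratify the modules over the tempered cohomology, and in particular the Lubin--Tate cohomology, of any $\pi$-finite space.
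\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The homotopy ring of a ring spectrum forgets a great deal. It does not record Toda brackets, and it is far from determining the category of modules. One can still hope that it determines which modules can be built from which others. The model for such a statement is Neeman's theorem \cite{Nee92}: the localizing subcategories of the derived category of a commutative noetherian ring correspond to the sets of prime ideals.

Hovey, Palmieri and Strickland \cite[Section 6]{HPS97} took up this problem for tensor-triangulated categories generated by a unit with noetherian graded endomorphism ring. They attached a Koszul object $K(\fp)$ to each homogeneous prime and conjectured that its Bousfield class is minimal. The analogue of Neeman's theorem follows from the stronger assertion that $K(\fp)$ generates a minimal localizing subcategory. When this holds at every prime, the category is \emph{stratified} in the sense of Benson, Iyengar and Krause \cite{BIK11}.

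Stratification is known when the homotopy ring is even and regular. This is due to Shamir \cite{Sha12} for commutative ring spectra of finite Krull dimension, and to Dell'Ambrogio and Stanley \cite{DS16} for general categories; see also \cite{Mat15}. Regularity makes $K(\fp)$ a residue field. Results for singular homotopy rings have used further input, such as connectivity \cite{SW}, or an underlying space or group \cite{Sha12,BCHV19,BCHNP25}. Mathew's theorem on rational ring spectra \cite{Mat17} allows arbitrary singularities, but it classifies only the thick subcategories of perfect modules. Dell'Ambrogio and Stanley ask at the end of \cite[Section 1]{DS16} how far regularity can be weakened, and whether noetherianity alone suffices.
\[\ast\ast\ast\]

We show that, for ring spectra, complete intersection singularities are harmless. Call an evenly graded commutative ring \emph{lci} if it is noetherian and its ordinary localization at each homogeneous prime is a complete intersection.

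\begin{thmx}\label{thmA}
Let $R$ be an even $\E_2$-ring such that $\pi_*R$ is lci. Support induces a bijection
\[
\{\text{localizing subcategories of }\Mod(R)\}\xrightarrow{\ \sim\ }\{\text{subsets of }\Spec^h(\pi_*R)\}.
\]
The thick subcategories of perfect modules correspond to the specialization closed subsets, and the telescope conjecture holds for $\Mod(R)$. If $R$ is an $\E_\infty$-ring, then the Balmer spectrum is $\Spec^h(\pi_*R)$ and every $K(\fp)$ has a minimal Bousfield class.
\end{thmx}

The proof passes through ring spectra which are only associative, and it gives a more general statement. See Theorem~\ref{thm:main} for a version at a single prime.

\begin{thmx}\label{thmB}
Let $P$ be an even $\E_2$-ring and let $R$ be an associative $P$-algebra such that $\pi_*P\to\pi_*R$ is surjective and $\pi_*R$ is lci. Then support induces a bijection between the localizing subcategories of $\Mod(R)$ and the subsets of $\Spec^h(\pi_*R)$.
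\end{thmx}

The ring $\pi_*P$ need not be noetherian. For instance, the theorem applies to every $MU$-algebra structure on a quotient of $BP\langle n\rangle$ by a regular sequence.

\subsection*{Cohen presentations}

A singular ring spectrum comes with no evident residue field. We therefore map a regular ring spectrum into it. The following is a consequence of Proposition~\ref{prop:W} and Theorem~\ref{thm:cohen}.

\begin{thmx}\label{thmC}
Let $R$ be an even $\E_2$-ring with a unit in degree $2$. Suppose that $\pi_0R=B_0/(f_1,\dots,f_c)$ for a regular sequence in a complete regular local ring $B_0$. There are maps of associative ring spectra
\[
T_0\to T_1\to\dots\to T_c=R,\qquad \pi_*T_i=\big(B_0/(f_1,\dots,f_i)\big)[u^{\pm1}],
\]
and cofiber sequences of $T_i$-bimodules $\Sigma T_i\to T_i\otimes_{T_{i-1}}T_i\to T_i$.
\end{thmx}

The cofiber sequences carry minimality from $T_0$ up to $R$. For ordinary rings they encode the Eisenbud operators, and this way of using them is due to Dwyer, Greenlees and Iyengar \cite{DGI06}; see also \cite{BGS13,BILP22}. The work here lies in constructing the $T_i$ from a given $R$. It rests on the evenness of a Hochschild cohomology ring. For regular quotients of commutative ring spectra, such evenness is familiar from \cite{BL04,Ang08}, and towers of square-zero extensions appear in \cite{Laz03}.

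\subsection*{Limits of the hypothesis}

Some condition on the singularities is necessary in Theorem~\ref{thmB}. In Section~\ref{sec:example} we prove:

\begin{thmx}\label{thmD}
Let $P=H\mathbb{F}_2[x,y,z][u^{\pm1}]$, with $x,y,z$ in degree $0$ and $u$ in degree $2$. There is an associative $P$-algebra $T$ with $\pi_*T=\pi_*P/(x,y,z)^2$ and a nonzero perfect $T$-module which does not generate $\Mod(T)$.
\end{thmx}

This example is only associative. We do not decide whether noetherianity suffices for commutative ring spectra, and our lifting argument does not apply in the presence of odd homotopy.

\subsection*{Tempered cohomology}

Finite flat group schemes are lci over their base. Theorem~\ref{thmA} therefore applies to the tempered cohomology \cite{Lur19} of finite abelian groups, and descent extends the conclusion to ring spectra which need be neither even nor lci.

\begin{thmx}\label{thmE}
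Let $A$ be an even, weakly $2$-periodic $\E_\infty$-ring such that $\pi_0A$ is lci. Let $\G$ be an oriented $\mathbf{P}$-divisible group over $A$ and let $X$ be a $\pi$-finite space. The localizing subcategories of $\Mod(A_\G^X)$ correspond to the subsets of $\Spec A_\G^0(X)$.
\end{thmx}

This covers the function spectrum $E^X$ for a Lubin--Tate theory $E$. For classifying spaces of finite groups, the cases of Lubin--Tate theory and complex $K$-theory are due to Barthel, Castellana, Heard, Naumann and Pol \cite{BCHNP25}, who also treat genuine equivariant modules. Their proof uses the regularity of geometric fixed points.

\subsection*{Outline of the document}

Part~\ref{part:I} reduces the classification to minimality at each prime (Section~\ref{sec:support}) and constructs a convenient commutative base (Section~\ref{sec:base}). Part~\ref{part:II} establishes the evenness of Hochschild cohomology (Section~\ref{sec:HH}), lifts Cohen presentations (Section~\ref{sec:cohen}) and proves Theorems~\ref{thmA} and~\ref{thmB} (Section~\ref{sec:min}). Part~\ref{part:III} contains the proofs of Theorems~\ref{thmD} and~\ref{thmE}.

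\part{Support and coefficients}\label{part:I}

This part contains the preliminary reductions. No hypothesis on singularities is needed yet.

\section{The local-to-global principle}\label{sec:support}

The material of this section is standard when a noetherian ring acts on the category \cite{HPS97,BIK11}. We give proofs because in Theorem~\ref{thmB} only $\pi_*P$ is known to act.

\begin{Ter}
A spectrum is \emph{even} if its odd homotopy groups vanish. We write $\Mod(R)$ for the $\infty$-category of left modules, $\Hom$ for mapping spectra, and $\Loc(-)$ for the localizing subcategory generated by a class of objects. A nonzero localizing subcategory is \emph{minimal} if each of its nonzero objects generates it.

For an $\E_2$-ring $P$, a \emph{$P$-algebra} is an associative algebra $R$ in the monoidal $\infty$-category $\Mod(P)$. We call $R$ a \emph{quotient algebra} if $\pi_*P\to\pi_*R$ is surjective. The category $\Mod(P)$ acts on $\Mod(R)$ from the right. Since it is generated by its unit, $M\otimes_PX\in\Loc(M)$ for all $M\in\Mod(R)$ and $X\in\Mod(P)$.
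\end{Ter}

\begin{Not}
For a sequence $x=(x_1,\dots,x_n)$ of homogeneous elements of $\pi_*P$, put $M/x=M\otimes_PP/x_1\otimes_P\dots\otimes_PP/x_n$. We call $M$ \emph{$x$-torsion} if every $x_i$ acts locally nilpotently on $\pi_*M$.
\end{Not}

\begin{Lem}\label{lem:koszul}
Let $R$ be a $P$-algebra and $M$ an $R$-module. Then $M/x$ is $x$-torsion. If $M$ is $x$-torsion, then $M\in\Loc(M/x)$. The $x$-torsion modules are precisely the objects of $\Loc(R/x)$.
\end{Lem}

\begin{proof}
The $x_i$-torsion modules form a localizing subcategory, and $x_i^2$ annihilates $\pi_*(N/x_i)$ for every $N$. This gives the first claim. For the second, induction reduces us to a single element $x$. The fiber of $M\to M[x^{-1}]$ is a sequential colimit of shifts of the modules $M/x^j$, so it lies in $\Loc(M/x)$. If $M$ is $x$-torsion, this fiber is $M$. The last claim follows since $M\in\Loc(R)$ implies $M/x\in\Loc(R/x)$.
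\end{proof}

\begin{Def}
Let $R$ be a quotient algebra of $P$ with $\pi_*R$ noetherian. Let $\fp$ be a homogeneous prime of $\pi_*R$, with preimage $\fq\subset\pi_*P$. Write $P_{(\fq)}$ for the localization which inverts the homogeneous elements outside $\fq$ \cite[Section 7.2.3]{HA}, and put $M_{(\fp)}=M\otimes_PP_{(\fq)}$. Choose a sequence $x$ in $\pi_*P$ lifting generators of $\fp$, and set
\[
M(\fp)=M_{(\fp)}/x,\qquad K(\fp)=R(\fp),\qquad \supp(M)=\{\fp\mid M(\fp)\neq0\}.
\]
Let $\Gamma_\fp\Mod(R)$ be the localizing subcategory of $x$-torsion modules $M$ with $M\simeq M_{(\fp)}$. We say that $\Mod(R)$ is \emph{stratified} if every $\Gamma_\fp\Mod(R)$ is minimal.
\end{Def}

\begin{Rem}\label{rem:stalk}
By Lemma~\ref{lem:koszul}, each $M\in\Gamma_\fp\Mod(R)$ lies in $\Loc(M(\fp))$, and $\Gamma_\fp\Mod(R)=\Loc(K(\fp))$. Nakayama's lemma shows that $K(\fp)\neq0$. The subcategories attached to distinct primes intersect trivially.
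\end{Rem}

The next argument is a form of the noetherian induction in \cite[Theorem 3.22]{BHS23}.

\begin{Prop}\label{prop:ltg}
Let $R$ be a quotient algebra with $\pi_*R$ noetherian. Then $\Loc(M)=\Loc(M(\fp)\mid\fp\in\supp M)$ for every $M$. If $\Mod(R)$ is stratified, support induces a bijection between its localizing subcategories and the subsets of $\Spec^h(\pi_*R)$.
\end{Prop}

\begin{proof}
Let $\cL\subseteq\Loc(M)$ be generated by the $M(\fp)$, and suppose that $M\notin\cL$. Choose a homogeneous ideal $\fa\subseteq\pi_*R$ which is maximal subject to $N:=M/y\notin\cL$ for some sequence $y$ lifting generators of $\fa$. The ideal $\fa$ is proper since $N\neq0$, and $N/s\in\cL$ whenever $s$ maps outside $\fa$.

Suppose that $s$ and $s'$ map outside $\fa$ while $ss'$ maps into it. Then $N/ss'\in\cL$ by the octahedral axiom, and $N\in\Loc(N/ss')$ by Lemma~\ref{lem:koszul}. This is impossible, so $\fa$ is a prime $\fp$. The fiber of $P\to P_{(\fq)}$ lies in $\Loc(P/s\mid s\notin\fq)$, so the fiber of $N\to N_{(\fp)}$ lies in $\cL$. Moreover, $N_{(\fp)}\in\Loc(N(\fp))\subseteq\Loc(M(\fp))$ by Remark~\ref{rem:stalk}. Hence $N\in\cL$, a contradiction.

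If $\Mod(R)$ is stratified, it follows that a localizing subcategory is generated by the $K(\fp)$ with $\fp$ in its support. Since $\supp K(\fp)=\{\fp\}$, we obtain the bijection.
\end{proof}

\section{A polynomial base}\label{sec:base}

We now replace an even periodic $\E_2$-ring by a commutative base with polynomial coefficients. The obstruction argument is the one behind the $\E_2$-orientations of Chadwick and Mandell \cite{CM15}.

\begin{Not}\label{not:W}
Let $L$ be a free abelian group with basis $(s_\alpha)$. Let $W=MUP\otimes\Sph[L]$ be the Thom spectrum of the infinite loop map
\[
\Z\times BU\times L\to\Z\times BU\xrightarrow{J}\Pic(\Sph).
\]
It is an $\E_\infty$-ring with $\pi_*W=Q[u^{\pm1}]$, where $|u|=2$ and
\[
Q=\Z[a_1,a_2,\dots][s_\alpha^{\pm1}].
\]
A $Q$-algebra \emph{has spare variables} if infinitely many of the $s_\alpha$ map to $1$.
\end{Not}

\begin{Prop}\label{prop:W}
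Let $P$ be an even $\E_2$-ring with a unit in degree $2$ and with $\pi_0P$ local. For a suitable $L$, there is an $\E_2$-map $W\to P$ such that $Q\to\pi_0P$ is surjective and $\pi_0P$ has spare variables.
\end{Prop}

\begin{proof}
Choose a surjection $L\to(\pi_0P)^\times$ which kills infinitely many basis elements. Let $\Pic^{\mathrm{ev}}\subset\Pic(\Sph)$ consist of the even spheres. Let $\mathcal G$ be the $\E_2$-group of even spheres equipped with a map to $P$ representing a unit of $\pi_*P$. By \cite[Theorem 3.5]{AB19}, an $\E_2$-lift to $\mathcal G$ of the map in Notation~\ref{not:W} determines an $\E_2$-map $W\to P$.

The projection $\mathcal G\to\Pic^{\mathrm{ev}}$ is surjective on components and has fiber $GL_1P$. Thus the fiber $F$ of $B^2\mathcal G\to B^2\Pic^{\mathrm{ev}}$ is simply connected, has no odd homotopy, and has $\pi_2F=(\pi_0P)^\times$. We must lift the map
\[
Y=BU\times K(L,2)\to B^2\Pic^{\mathrm{ev}}.
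\]
The space $Y$ has a CW structure with only even cells. Its $2$-skeleton is a wedge of one sphere from $BU$ and one sphere for each $s_\alpha$. Lift the first sphere arbitrarily. Lift the others into $F$, using the chosen homomorphism $L\to\pi_2F$. The obstruction to extending over a $2j$-cell lies in $\pi_{2j-1}F=0$, so the lift extends over $Y$.

The resulting map $Q\to\pi_0P$ sends each $s_\alpha$ to the prescribed unit. It is surjective because a local ring is additively generated by its units.
\end{proof}

\part{Complete intersections}\label{part:II}

Fix $W$ and $Q$ as in Notation~\ref{not:W}. We regard the connective cover of an even $W$-algebra as a deformation of its $\pi_0$, with parameter $u$. For complete intersections, the constructions we need in commutative algebra lift along this deformation without obstruction.

\section{Evenness of Hochschild cohomology}\label{sec:HH}

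\begin{Not}\label{not:red}
Let $w=\tau_{\ge0}W$, so that $w/u=HQ$. Reduction
\[
X\mapsto\overline X=X\otimes_wHQ=X/u
\]
is an exact symmetric monoidal functor $\Mod(w)\to\mathrm D(Q)$. Let $X$ be bounded below. The long exact sequence for multiplication by $u$ shows that $X=0$ if $\overline X=0$. It also shows that if $\overline X$ is discrete, then $X$ is connective with $\pi_*X=(\pi_0\overline X)[u]$. For an algebra $t$ over $w$ or $HQ$, we write $t^e$ for its derived enveloping algebra over that base.
\end{Not}

\begin{Def}
A commutative $Q$-algebra $B$ is \emph{admissible} if it is a complete noetherian local complete intersection and $Q\to B/\fm^2$ is surjective. A \emph{realization} of $B$ is a connective $w$-algebra $t$ with an equivalence of $Q$-algebras $\overline t\simeq B$.
\end{Def}

\begin{Lem}\label{lem:even}
Let $B$ be admissible and let $N$ be a finitely generated $B$-module, viewed as a symmetric bimodule. Then $\HH^n(B/Q;N):=\Ext^n_{B^e}(B,N)$ vanishes for odd $n$.
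\end{Lem}

\begin{proof}
Let $\kappa=B/\fm=Q/\fn$. We use two standard facts on cotangent complexes \cite{Avr99}: $H_nL_{\kappa/\Z}=0$ for $n\ge2$ because $\kappa$ is a field, and $H_nL_{\kappa/B}=0$ for $n\ge3$ because $B$ is a complete intersection. Since $L_{Q/\Z}$ is a free module, the first fact shows that $L_{\kappa/Q}\simeq(\fn/\fn^2)[1]$. Now consider the triangle
\[
L_{B/Q}\otimes_B\kappa\to L_{\kappa/Q}\to L_{\kappa/B}.
\]
On $H_1$, the second map is the surjection $\fn/\fn^2\to\fm/\fm^2$. It follows that $L_{B/Q}\otimes_B\kappa\simeq V[1]$ for a vector space $V$.

The derived Hochschild homology $C=B\otimes_{B^e}B$ has a descending filtration whose $j$-th stage is $j$-connective and whose $j$-th layer is $(\bigwedge^jL_{B/Q})[j]$; see \cite[Section 2.2]{BMS19}. The layers of $C\otimes_B\kappa$ are therefore the shifted divided powers $\Gamma^j(V)[2j]$. Hence $C\otimes_B\kappa$ is even. As $\Hom_{B^e}(B,\kappa)\simeq\Hom_\kappa(C\otimes_B\kappa,\kappa)$, the lemma holds for $N=\kappa$. By induction it holds for all modules of finite length.

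In general $N=\lim N/\fm^jN$. The transition maps in the tower $\HH^*(B/Q;N/\fm^jN)$ are surjective by the finite length case. The Milnor sequence finishes the proof.
\end{proof}

\begin{Not}
Write $\Omega_t=\fib(t\otimes_wt\to t)$. For a $t$-bimodule $F$, a bimodule map $\Omega_t\to\Sigma F$ is the same as a section of the trivial square-zero extension $t\oplus\Sigma F\to t$ \cite[Section 7.3.5]{HA}. Its pullback against the zero section is a square-zero extension of $t$ by $F$. Likewise over $Q$. Every surjection of ordinary $Q$-algebras with square-zero kernel arises in this way \cite[Section 7.4.1]{HA}.
\end{Not}

\begin{Lem}\label{lem:lift}
Let $t$ realize an admissible $Q$-algebra $B$. Let $F$ be a connective $t^e$-module such that $\overline F$ is a discrete, finitely generated, symmetric $B$-bimodule $N$. Reduction induces surjections
\[
\pi_0\Hom_{t^e}(t,F)\to N\quad\text{and}\quad\pi_0\Hom_{t^e}(\Omega_t,\Sigma F)\to\Ext^1_{B^e}(\Omega_B,N).
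\]
\end{Lem}

\begin{proof}
Let $X$ be $t$ or $\Sigma^{-1}\Omega_t$. By adjunction, $\Hom_{t^e}(X,\overline F)\simeq\Hom_{B^e}(\overline X,N)$. Since $F$ is connective, it is the limit of the bimodules $F/u^j$. The fiber of $F/u^{j+1}\to F/u^j$ is $\Sigma^{2j}\overline F$. The obstruction to lifting a map $X\to F/u^j$ one stage thus lies in $\Ext^{2j+1}_{B^e}(\overline X,N)$. This group is $\HH^{2j+1}(B/Q;N)$ in the first case and $\HH^{2j+3}(B/Q;N)$ in the second. Both vanish by Lemma~\ref{lem:even}. So any map $X\to F/u$ lifts successively through the tower, and hence to $F$.
\end{proof}

\section{Lifting Cohen presentations}\label{sec:cohen}

Throughout the first two propositions, $B$ is admissible and $g\in\fm$ is a nonzerodivisor. The quotients $B/g^j$ are then admissible as well.

\begin{Prop}\label{prop:thicken}
For every realization $t$ of $B/g$, there are a realization $t'$ of $B$ and a map of $w$-algebras $t'\to t$ which reduces to $B\to B/g$.
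\end{Prop}

\begin{proof}
We construct a tower $\dots\to t_2\to t_1=t$ realizing the tower $(B/g^j)$. Suppose that $t_j$ has been constructed. The kernel of $B/g^{j+1}\to B/g^j$ has square zero and is isomorphic to $B/g$. This extension is therefore classified by a map $\Omega_{B/g^j}\to\Sigma B/g$.

Regard $t$ as a $t_j$-bimodule. By Lemma~\ref{lem:lift}, the classifying map lifts to $\Omega_{t_j}\to\Sigma t$. Let $t_{j+1}\to t_j$ be the associated square-zero extension. It is connective, because the fiber is $t$. Reduction preserves pullbacks and trivial square-zero extensions, so $\overline{t_{j+1}}\to\overline{t_j}$ is the given map $B/g^{j+1}\to B/g^j$.

Put $t'=\lim t_j$. The transition maps are surjective on homotopy and $B$ is $g$-adically complete. Hence $\pi_*t'=B[u]$, as required.
\end{proof}

\begin{Prop}\label{prop:triangle}
For a map of realizations $t'\to t$ which reduces to $B\to B/g$, there is a cofiber sequence of $t$-bimodules
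\[
\Sigma t\to t\otimes_{t'}t\to t.
\]
\end{Prop}

\begin{proof}
Let $F=\Sigma^{-1}\fib(t\otimes_{t'}t\to t)$. This bimodule is bounded below. Its reduction is the discrete symmetric bimodule $\operatorname{Tor}_1^B(B/g,B/g)\cong B/g$, so $F$ is connective. By Lemma~\ref{lem:lift}, a generator of $\overline F$ lifts to a bimodule map $t\to F$. The cofiber of this map is bounded below and has zero reduction, so it vanishes.
\end{proof}

\begin{Rem}
It is immediate that $F$ is free of rank one on either side. What we need is the equivalence of bimodules, which rules out a twist by an automorphism of $t$.
\end{Rem}

\begin{Thm}\label{thm:cohen}
Let $T$ be an even $W$-algebra such that $\pi_0T$ is admissible and has spare variables. Write $\pi_0T=B_0/(f_1,\dots,f_c)$ for a regular sequence in a complete regular local ring $B_0$, and put $B_i=B_0/(f_1,\dots,f_i)$. There are compatible admissible $Q$-algebra structures on the $B_i$, maps of even $W$-algebras $T_0\to\dots\to T_c=T$ inducing $B_0\to\dots\to B_c$ on $\pi_0$, and cofiber sequences of $T_i$-bimodules
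\begin{equation}\label{eq:triangle}
\Sigma T_i\to T_i\otimes_{T_{i-1}}T_i\to T_i.
\end{equation}
\end{Thm}

\begin{proof}
Choose distinct variables $s_{\alpha_1},\dots,s_{\alpha_c}$ which map to $1$ in $B_c$. Lift $Q\to B_c$ to $B_0$ by sending $s_{\alpha_i}$ to $1+f_i$ and lifting the other variables arbitrarily. This is possible because lifts of units are units.

Let $\fm_0$ be the maximal ideal of $B_0$. The image of $Q$ in $B_0/\fm_0^2$ surjects onto $B_c/\fm_0^2B_c$. It also contains the kernel of this projection, which is the span of the $f_i$ over the residue field. So $B_0$ is admissible, and hence so is every $B_i$.

Now $t_c=\tau_{\ge0}T$ realizes $B_c$. Applying Proposition~\ref{prop:thicken} repeatedly, we obtain realizations $t_0\to\dots\to t_c$. Put $T_i=t_i\otimes_wW$ and apply Proposition~\ref{prop:triangle}.
\end{proof}

\section{Minimality}\label{sec:min}

We first treat periodic local rings, and then reduce the general case to this one.

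\begin{Prop}\label{prop:local}
Let $T$ be a quotient algebra of $W$ such that $B=\pi_0T$ is a noetherian local complete intersection with spare variables. The subcategory of $T$-modules with $\fm$-torsion homotopy is minimal.
\end{Prop}

\begin{proof}
We refer to such modules simply as torsion modules. Choose a sequence $y$ in $Q$ whose image generates $\fm$. Let $\widehat T$ be the Bousfield localization of $T$ at $W/y$. It is a $W$-algebra under $T$, and $\pi_*\widehat T=\widehat B[u^{\pm1}]$ because $B$ is noetherian \cite{GM95}. The map $M\to\widehat T\otimes_TM$ is an equivalence for $M=T/y$, and hence for all torsion modules by Lemma~\ref{lem:koszul}. So every torsion $T$-module is the restriction of a torsion $\widehat T$-module. As restriction preserves colimits, it suffices to prove minimality over $\widehat T$.

Choose a Cohen presentation of $\widehat B$, and let $T_0\to\dots\to T_c=\widehat T$ be as in Theorem~\ref{thm:cohen}. Since $B_0$ is admissible, some sequence $x$ in $Q$ maps to a regular system of parameters of $B_0$. By Lemma~\ref{lem:koszul}, it is enough to prove the following for each $i$:
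\begin{equation}\label{eq:claim}
T_i/x\in\Loc(M)\quad\text{for every nonzero $x$-torsion $T_i$-module }M.
\end{equation}

For $i=0$ we use the argument for regular rings from \cite{DS16}. Each $x_j$ is a nonzero element of the domain $Q$, so $W/x_j$ is even. An endomorphism of $W/x_j$ is therefore determined by its restriction to $W$, and multiplication by $x_j$ is null. Since $\Mod(W)$ is symmetric monoidal, every $x_j$ acts as zero on the $T_0$-module $M/x$. Thus $\pi_*(M/x)$ is a module over the graded field $\pi_*(T_0/x)$, and every map $\Sigma^dT_0\to M/x$ extends over $\Sigma^dT_0/x$. Extending a homogeneous basis exhibits $M/x$ as a sum of shifts of $T_0/x$. The sum is nonempty by Lemma~\ref{lem:koszul}. This proves \eqref{eq:claim} for $i=0$.

Let $i>0$. By induction, the restriction of $M$ to $T_{i-1}$ builds $T_{i-1}/x$. Extending scalars gives $T_i/x\in\Loc(T_i\otimes_{T_{i-1}}M)$. Tensoring \eqref{eq:triangle} with $M$ gives a cofiber sequence of $T_i$-modules
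\[
\Sigma M\to T_i\otimes_{T_{i-1}}M\to M.
\]
Hence $T_i\otimes_{T_{i-1}}M\in\Loc(M)$, and \eqref{eq:claim} follows.
\end{proof}

\begin{Thm}\label{thm:main}
Let $R$ be a quotient algebra of an even $\E_2$-ring $P$, with $\pi_*R$ noetherian. Let $\fp$ be a homogeneous prime such that the ordinary localization $(\pi_*R)_\fp$ is a complete intersection. Then $\Gamma_\fp\Mod(R)$ is minimal.
\end{Thm}

\begin{proof}
Let $\Sph[u^{\pm1}]$ be the Thom spectrum of the double loop map $\Z\simeq\Omega^2BU(1)\to\Omega^2BU\to\Pic(\Sph)$. The $\E_2$-ring $P\otimes\Sph[u^{\pm1}]$ is even, and its $\pi_0$ is the ungraded ring $\pi_*P$. Localize it at the preimage $\fq$ of $\fp$. Such a localization is again an $\E_2$-ring, being a filtered colimit of \'etale extensions \cite[Section 7.5]{HA}. We obtain an $\E_2$-map $P\to P'$ and a quotient algebra $R'=R\otimes_PP'$ of $P'$ with
\[
\pi_*P'=(\pi_*P)_\fq[u^{\pm1}],\qquad\pi_*R'=(\pi_*R)_\fp[u^{\pm1}].
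\]
By Proposition~\ref{prop:W}, $R'$ is a $W$-algebra to which Proposition~\ref{prop:local} applies. So the torsion $R'$-modules form a minimal subcategory.

We claim that, for $N\in\Gamma_\fp\Mod(R)$, the $R$-module $N\otimes_PP'$ is a nonempty sum of shifts of $N$. The quotient $\pi_*P'/\fq\pi_*P'$ is a nonzero module over the graded residue field of $\fq$. Lift a homogeneous basis to a map $F\to P'$ from a free $P$-module. Then
\[
H\otimes_{\pi_*P}\pi_*F\to H\otimes_{\pi_*P}\pi_*P'
\]
is an isomorphism for every module $H$ over that graded field. Both sides are exact in $H$ and preserve filtered colimits. Filtering $\pi_*N$ by the annihilators of the powers of $\fp$, we find that the map is an isomorphism for $H=\pi_*N$. By flatness, $N\otimes_PF\simeq N\otimes_PP'$, which proves the claim.

Now let $M,N\in\Gamma_\fp\Mod(R)$ with $M\neq0$. The $R'$-modules $M\otimes_PP'$ and $N\otimes_PP'$ are torsion, and the first is nonzero. So the first builds the second. Restricting to $R$ and using the claim, we conclude that $N\in\Loc(M)$.
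\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
The bijections follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:ltg}. When $P=R$, these two results say that $\Mod(R)$ is stratified by the action of $\pi_*R$ in the sense of \cite{BIK11}. The graded endomorphisms of a perfect module are finitely generated over $\pi_*R$. In this situation, the thick subcategories of compact objects correspond to specialization closed subsets, and every smashing subcategory is compactly generated \cite[Section 6]{BIK11}.

Suppose that $R$ is an $\E_\infty$-ring. By \cite[Corollary 7.11]{BHS23}, such a stratification identifies $\Spec^h(\pi_*R)$ with the Balmer spectrum, compatibly with supports. By \cite[Theorem 8.8]{BHS23}, support then identifies the Bousfield lattice with the power set of the spectrum. Since $\supp K(\fp)=\{\fp\}$, the Bousfield class of $K(\fp)$ is minimal.
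\end{proof}

\part{A counterexample and an application}\label{part:III}

The two sections of this part are independent of each other. The first shows that Theorem~\ref{thmB} fails for general noetherian rings. The second obtains stratified categories outside the lci setting by descent.

\section{An algebra of length four}\label{sec:example}

Let $k=\mathbb F_2$. We identify $\Z/2$-graded dg algebras and modules with those over $k[u^{\pm1}]$. A $\Z$-graded algebra is regarded as $\Z/2$-graded by reducing degrees, and all modules in this section are $\Z/2$-graded.

\begin{Not}
Let $\Lambda=k\langle\alpha,\beta\rangle/(\alpha^2,\beta^2,\beta\alpha)$, with $\alpha,\beta$ in degree $1$ and zero differential. It has basis $1,\alpha,\beta,\alpha\beta$, and $\alpha\beta$ is central. Put $\Lambda_0=\Lambda/(\alpha\beta)$.
\end{Not}

\begin{Lem}\label{lem:orth}
There are nonzero $M,N\in\Mod(\Lambda)$ such that $N$ is perfect and $\Hom_\Lambda(N,M)=0$.
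\end{Lem}

\begin{proof}
Let $N$ be free on $n_1,\dots,n_4$, with
\[
dn_1=0,\quad dn_2=\alpha n_1,\quad dn_3=(\alpha+\beta)n_2,\quad dn_4=\beta n_3.
\]
It is perfect, and it is nonzero because $k\otimes_\Lambda N$ has zero differential. Let $M$ be the sum of two copies of $\Lambda/\Lambda\alpha$, on generators $m$ and $m'$ of opposite parity, with $dm=\alpha\beta m'$ and $dm'=\alpha\beta m$. Its homology has basis $\beta m,\beta m'$.

The complex $\Hom_\Lambda(N,M)$ is the totalization of
\[
M\xrightarrow{\alpha}M\xrightarrow{\alpha+\beta}M\xrightarrow{\beta}M.
\]
Filter it by its four columns. The horizontal maps vanish on homology. We have $\alpha\cdot\beta m=(\alpha+\beta)\cdot\beta m=dm'$ and $(\alpha+\beta)m'=\beta m'$, and likewise with $m$ and $m'$ exchanged. So the second differential maps the first column isomorphically onto the third, and the second onto the fourth. The totalization is acyclic.
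\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $F_2\to F_1\to F_0$ be the minimal free resolution of $B=k[x,y]/(x,y)^2$ over $k[x,y]$. The module $F_1$ has a basis $e_1,e_2,e_3$ mapping to $x^2,xy,y^2$. Define $e_ie_j\in F_2$ as the unique element with boundary $(de_i)e_j+e_i(de_j)$. This makes $F$ a dg algebra. The products $e_ie_j$ have internal degree $4$, while $F_2$ is generated in internal degree $3$, so they lie in $(x,y)F_2$. There is therefore a surjection of dg algebras $F\to\Lambda_0$ which sends $e_1$ to $\alpha$ and $e_2$ to $\beta$, and which kills $x$, $y$, $e_3$ and $F_2$. Define
\[
T=F\times_{\Lambda_0}\Lambda.
\]
The elements $x$, $y$ and $z=(0,\alpha\beta)$ are central even cycles, so $T$ is a $P$-algebra. The exact sequence $0\to kz\to T\to F\to0$ shows that $1,x,y,z$ is a basis for its homology. The products $xz,yz,z^2$ are zero, and $x^2,xy,y^2$ are the boundaries of $(e_1,\alpha),(e_2,\beta),(e_3,0)$. Hence $\pi_*T=\pi_*P/(x,y,z)^2$.

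For an algebra $D$ over $k[x]$, let $D[\epsilon]$ be obtained by adjoining a central element of degree $1$ with $\epsilon^2=0$ and $d\epsilon=x$. Put
\[
K=T[\epsilon]=F[\epsilon]\times_{\Lambda_0[\epsilon]}\Lambda[\epsilon].
\]
We show that the projection $K\to\Lambda$ has a section up to quasi-isomorphism. Choose a free $\Z$-graded resolution $\widetilde\Lambda_0\to\Lambda_0$ whose generators are $\alpha$, $\beta$ and elements of degree at least $3$. The cycles $x\epsilon$ and $y\epsilon$ define a map $\Lambda_0\to B[\epsilon]$. Lift it along the surjective quasi-isomorphism $F[\epsilon]\to B[\epsilon]$ to a map
\[
\sigma\colon\widetilde\Lambda_0\to F[\epsilon],\qquad\alpha\mapsto e_1+x\epsilon,\quad\beta\mapsto e_2+y\epsilon.
\]
Since $\Lambda_0[\epsilon]$ vanishes above degree $2$, the composite of $\sigma$ with $F[\epsilon]\to\Lambda_0[\epsilon]$ is the evident map through $\Lambda_0$. So $\sigma$ induces a map $\widetilde\Lambda:=\widetilde\Lambda_0\times_{\Lambda_0}\Lambda\to K$. The composite $\widetilde\Lambda\to K\to\Lambda$ is the projection, which is a quasi-isomorphism.

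Take $M$ and $N$ from Lemma~\ref{lem:orth}, and let $N'=K\otimes_{\widetilde\Lambda}N$. It is perfect over $K$, and hence over $T$. Since $\Lambda\otimes_KN'\simeq N$, it is nonzero and $\Hom_K(N',M)=0$. The kernel of the multiplication $K\otimes_TK\to K$ is generated by the central cycle $\epsilon\otimes1+1\otimes\epsilon$ and is isomorphic to the bimodule $\Sigma K$. So $K\otimes_TN'$ is an extension of $N'$ by $\Sigma N'$. We conclude that
\[
\Hom_T(N',M)\simeq\Hom_K(K\otimes_TN',M)=0.
\]
As $M\neq0$, the module $N'$ does not generate $\Mod(T)$.
\end{proof}

\section{Tempered cohomology of $\pi$-finite spaces}\label{sec:tempered}

We need a descent statement in the spirit of \cite{BCHV19}. A connectedness argument takes the place of the Quillen lifting hypothesis used there; compare Sanders's connectedness theorem for the comparison map \cite{San25}.

\begin{Prop}\label{prop:descent}
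Let $R\to S$ be a map of $\E_\infty$-rings such that $\pi_*R$ is noetherian, $\pi_*S$ is a finite $\pi_*R$-module, and $R$ lies in the thick subcategory of $\Mod(R)$ generated by $S$. If $\Mod(S)$ is stratified, then so is $\Mod(R)$.
\end{Prop}

\begin{proof}
Fix a homogeneous prime $\fp$ of $\pi_*R$. Let $\fq_1,\dots,\fq_r$ be the homogeneous primes of $\pi_*S$ above it; they are pairwise incomparable. An $S$-module $N$ whose restriction lies in $\Gamma_\fp\Mod(R)$ is the sum of its localizations $N_i\in\Gamma_{\fq_i}\Mod(S)$, as one checks on homotopy groups. There are no nonzero maps between objects attached to different $\fq_i$, by Lemma~\ref{lem:koszul}.

Put $S_i=(S\otimes_RK(\fp))_i$. By Nakayama's lemma, $S_i\otimes_SS_i\neq0$. Hence $S_i\otimes_RS_i\neq0$, and in particular $S_i\neq0$. Let $\cL_i\subseteq\Mod(R)$ be the localizing subcategory generated by $S_i$. By minimality, the restriction of any nonzero object of $\Gamma_{\fq_i}\Mod(S)$ generates $\cL_i$. The hypothesis on $R$ gives $\Loc(M)=\Loc(S\otimes_RM)$, so
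\begin{equation}\label{eq:descent}
\Loc(M)=\Loc\big(\cL_i\mid(S\otimes_RM)_i\neq0\big)\quad\text{for }M\in\Gamma_\fp\Mod(R).
\end{equation}
It remains to show that the $\cL_i$ all coincide.

If $S_i\otimes_RS_j\neq0$, this module generates both $\cL_i$ and $\cL_j$. Let $I=\{i\mid\cL_i=\cL_1\}$, and suppose that its complement $J$ is nonempty. Then $\cL_i\otimes_R\cL_j=0$ for $i\in I$ and $j\in J$. Since $S_j\otimes_RS_j\neq0$, it follows that $\cL_j\not\subseteq\cL_i$. By \eqref{eq:descent}, $(S\otimes_RM)_j=0$ for $M\in\cL_i$. Therefore
\[
\Hom_R(M,N)\simeq\Hom_S(S\otimes_RM,N)=0
\]
for $M\in\cL_i$ and $N\in\Gamma_{\fq_j}\Mod(S)$. The same holds with $i$ and $j$ exchanged.

Let $\mathcal C_I$ be the thick subcategory generated by the restrictions of the $\Gamma_{\fq_i}\Mod(S)$ with $i\in I$, and define $\mathcal C_J$ likewise. They are mutually orthogonal, so the direct sums of their objects form a thick subcategory. Let $\Gamma\in\Gamma_\fp\Mod(R)$ be the local cohomology of $R_{(\fp)}$ at $\fp$, which is the tensor unit of $\Gamma_\fp\Mod(R)$. It lies in the thick subcategory generated by $S\otimes_R\Gamma$. Hence $\Gamma\simeq\Gamma_I\oplus\Gamma_J$ with $\Gamma_I\in\mathcal C_I$ and $\Gamma_J\in\mathcal C_J$. Tensoring with the $S_i$ shows that neither summand vanishes.

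On the other hand, $\Hom_R(\Gamma,\Gamma)$ is the $\fp$-completion of $R_{(\fp)}$. Its homotopy ring is the graded completion of $\pi_*R_{(\fp)}$ \cite{GM95}, whose degree zero part is local. So $\Gamma$ is indecomposable, a contradiction.
\end{proof}

\begin{Rem}\label{rem:lurie}
Let $A$ be a noetherian $\E_\infty$-ring, $\G$ an oriented $\mathbf P$-divisible group over $A$, and $X$ a $\pi$-finite space. We use the following results of Lurie \cite{Lur19} on the $\E_\infty$-$A$-algebra $A_\G^X$.
\begin{enumerate}
\item For a finite abelian group $H$, the algebra $A_\G^{BH}$ is finite flat over $A$, and $\Spec A_\G^0(BH)$ is a commutative group scheme over $\pi_0A$ (Sections 3.5 and 4).
\item Each homotopy group of $A_\G^X$ is finitely generated over $\pi_0A$ (Section 4.7).
\item The stable $\infty$-category of tempered local systems on $X$ has a unit $\mathbf 1$ with endomorphism ring $A_\G^X$. It has compact generators $[T/X]$, indexed by the maps $T\to X$ with $T=BH$ for a finite abelian group $H$. They satisfy $\Hom([T/X],\mathbf 1)\simeq A_\G^T$ (Section 5).
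\item The unit $\mathbf 1$ is compact. Indeed, tempered ambidexterity identifies the global sections functor with a left adjoint (Section 7.2).
\end{enumerate}
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thmE}]
Put $R=A_\G^X$. By parts (3) and (4) of Remark~\ref{rem:lurie}, $\mathbf 1$ lies in the thick subcategory generated by finitely many objects $[T_i/X]$. Applying $\Hom(-,\mathbf 1)$, we see that $R$ lies in the thick subcategory of $\Mod(R)$ generated by $S=\prod_iA_\G^{T_i}$. By parts (1) and (2) and weak periodicity, $\pi_*R$ and $\pi_*S$ are finite over the noetherian ring $\pi_*A$.

A finite group scheme over a field is lci \cite[III, \S3.6]{DG70}. A flat local extension of a complete intersection with complete intersection closed fiber is again a complete intersection \cite{Avr75}. By part (1), $S$ is even and $\pi_0S$ is lci. Locally on $\Spec\pi_0S$, the ring $\pi_*S$ is a Laurent polynomial ring, so it is lci as well.

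Theorem~\ref{thm:main} shows that $\Mod(S)$ is stratified, and Proposition~\ref{prop:descent} shows the same for $\Mod(R)$. Weak periodicity identifies $\Spec^h(\pi_*R)$ with $\Spec A_\G^0(X)$. The theorem now follows from Proposition~\ref{prop:ltg}.
\end{proof}

\end{document}
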